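\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{ithm}{Theorem}
\newtheorem{iprop}[ithm]{Proposition}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\vv}{\mathbf v}
\newcommand{\ttt}{\mathrm t}
\newcommand{\KV}{\overline{\mathscr{G\!R}}{}^{\psi}(\vv,\ttt,\rhobar)}
\newcommand{\fM}{\mathfrak M}
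\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\gA}{\mathtt A}
\newcommand{\gB}{\mathtt B}
\newcommand{\gAB}{\mathtt{AB}}
\newcommand{\gO}{\mathtt O}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short computation of Kisin varieties]
{A short computation of Kisin varieties\\ of tame Barsotti--Tate type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the unramified extension of $\Qp$ of degree $f$. Caruso, David
and M\'ezard found equations in $(\PP^1)^f$ for the Kisin variety attached
to an irreducible two-dimensional mod $p$ representation of $G_F$ and a
tame principal series type. We give a shorter proof of their theorem. It
uses no basis of the Breuil--Kisin lattices and is valid for every prime
$p$. We also show that the Kisin variety is reduced outside one explicit
family of cases, in which it is a double point.
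\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $p$ be a prime, $F$ a $p$-adic field and $\rhobar$ a two-dimensional
representation of $G_F$ over a finite field $k$ of characteristic $p$. To
study the deformations of $\rhobar$ with determinant $\psi$, Hodge type
$\vv$ and Galois type $\ttt$, Kisin \cite{Ki1,Ki2} introduced a moduli space
of lattices in \'etale $\varphi$-modules, projective over the deformation
space. Its fibre over the closed point is the \emph{Kisin variety} $\KV$.
When $\ttt$ is trivial, such varieties have been studied by Pappas and
Rapoport \cite{PR}, Hellmann \cite{He}, and Chen and Nie \cite{CN}, among
others.

For $F$ unramified and $\ttt$ tame, Caruso, David and M\'ezard treated the
degree two case in \cite{CDM1} and arbitrary degree in \cite{CDM2}. They
attached to $(\rhobar,\ttt)$ a word $(X_i)_{i\in\Z/2f\Z}$ in the letters
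$\gA,\gB,\gAB,\gO$, called its \emph{gene}, and proved the following
theorem for $p\geq5$ \cite[Th\'eor\`emes 1 and 2.2.1]{CDM2}.\footnote{All
references to \cite{CDM2} are to the arXiv version.}

\begin{ithm}[Theorem \ref{thm:main}]\label{ithm}
Let $p$ be any prime. Assume that
\begin{itemize}
\item $F/\Qp$ is unramified of degree $f\geq2$, and $\vv=(0,1)^f$;
\item $\ttt=\eta\oplus\eta'$, with $\eta\neq\eta'$ tame of level $f$;
\item $\rhobar$ is absolutely irreducible;
\item $\psi$ lifts $\det\rhobar$ and equals, on inertia, the product of
$\eta\eta'$ and the cyclotomic character.
\end{itemize}
Then $\KV$ is isomorphic to the closed subscheme of $(\PP^1_k)^f$, with
coordinates $[x_i:x_{i+f}]$, defined by
\[
x_i=0\ \text{ if }X_i=\gO,\qquad
\lambda_i\,x_i\,x_{i+f+1}=\lambda_{i+f}\,x_{i+f}\,x_{i+1},
\]
where the coefficients $\lambda_i\in\{0,1\}$ are read off from the gene.
\end{ithm}

The introduction of \cite{CDM2} adds that this scheme is reduced. That
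assertion needs one exception, which occurs for every $p$ and $f$
(Example~\ref{ex:double}).

\begin{iprop}[Proposition \ref{prop:reduced}]\label{iprop}
If the gene consists of $2f-1$ letters $\gA$ and one $\gB$, or of $2f-1$
letters $\gB$ and one $\gA$, then $\KV\simeq\Spec k[T]/(T^2)$. In all other
cases $\KV$ is reduced.
\end{iprop}

The equations also lead quickly to the next statement, which is
\cite[Proposition 4.1.3 and Corollaire 4.3.3]{CDM2}.

\begin{icor}[Corollary \ref{cor:connected}]\label{icor}
The Kisin variety is empty if $X_i=X_{i+f}=\gO$ for some $i$. Otherwise it
is nonempty and connected.
\end{icor}

Theorem~\ref{ithm} is an input to the study of Serre weights in
\cite{CDM3}. Le Hung, M\'ezard and Morra \cite{LHMM} have since built local
models for the morphism whose fibres are the Kisin varieties, for all
nonscalar tame types and $p\geq7$. Their theory goes much further, and we
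do not use it.

The proof in \cite{CDM2} localizes so as to choose an eigenbasis of each
lattice, and brings the change-of-basis matrices to normal form. It then
expands the matrix of Frobenius, whose entries involve eight monomials,
decides which exponents can be negative, and matches the resulting equations
with the gene through a table of cases. These steps are replaced here by two
observations.

The first is that a lattice of type $\ttt$ is generated by its two isotypic
components for $\eta$ and $\eta'$. It therefore lies in a lattice $\fP$ that
is known in advance, and Cramer's rule traps it between $u^d\fP$ and $\fP$
for some $d<p^f-1$. As a result, at each embedding, the two isotypic
components are those of the maximal lattice, except that one of them may be
cut down by a line in a plane. The second observation is that Frobenius acts
on these planes by the diagonal matrices
$\operatorname{diag}(\lambda_i,\lambda_{i+f})$. The equations of
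Theorem~\ref{ithm} just say that it sends each line into the next one.

Several ingredients come from earlier work. We take from \cite{CDM2} the
gene and its elementary properties, the use of the maximal lattice (a notion
due to Caruso and Liu \cite{CL}), the value of the determinant, the relation
between dominance and a sign, and the formula for the lattice attached to a
line. All that we need about them is proved below. The compact form of the
equations appears in \cite{CDM4}. Passing to isotypic components is a
standard way to handle tame descent data; see Caraiani and Levin
\cite{CaLe}. The valuation in \S\ref{ssec:max} is a concrete form of the
fixed point of Frobenius in the building, used in \cite{PR,He,CN}.

In \S\ref{sec:def} we set up the moduli problem. In \S\ref{sec:genes} we
define the gene and state the theorem precisely. The proof occupies
\S\ref{sec:proof}. Proposition~\ref{iprop} and Corollary~\ref{icor} are
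deduced in \S\ref{sec:geom}.

\section{Kisin varieties and descent data}\label{sec:def}

\subsection{The representation and the type}

We keep the conventions of \cite[\S1]{CDM2}. Put $q=p^f$, $e=q-1$ and
$\nu=p+\dots+p^{f-1}$. Then $0<\nu<e$ and
\begin{equation}\label{eq:nu}
p\nu+p-1=\nu+e.
\end{equation}
Let $F'/F$ be the unramified quadratic extension, let $L=F(\sqrt[e]{-p})$,
and let $\Gamma=\Gal(L/F)$. The field $k$ is taken large enough to admit an
embedding $\tau$ of the residue field $k_{F'}$. This embedding defines the
fundamental characters $\omega_{2f}$ and $\omega_f$. On inertia we have
$\omega_f=\omega_{2f}^{q+1}$, and the mod $p$ cyclotomic character is
$\omega=\omega_f^{\nu+1}$. Write
\[
\rhobar=\Ind_{G_{F'}}^{G_F}(\omega_{2f}^h\,\mu),\qquad
\bar\eta=\omega_f^{\gamma},\qquad \bar\eta'=\omega_f^{\gamma'},
\]
with $\mu$ unramified. The hypotheses of Theorem~\ref{ithm} give
$q+1\nmid h$ and
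\[
\gamma\not\equiv\gamma',\qquad h\equiv\gamma+\gamma'+\nu+1\pmod e.
\]

For $i\geq0$, write $p^ih=(q+1)n_i+r_i$ with $0<r_i<q+1$, and put
$h_i=n_{i+1}-pn_i$. Since $r_i+r_{i+f}=q+1$, we have
$n_i+n_{i+f}=p^ih-1$. Hence
\begin{equation}\label{eq:digits}
pr_i=(q+1)h_i+r_{i+1},\qquad 0\leq h_i\leq p-1,\qquad h_i+h_{i+f}=p-1.
\end{equation}
Define $\alpha_i,\beta_i\in\{0,\dots,e-1\}$ by
\[
\alpha_i\equiv n_i-p^i\gamma',\qquad
\beta_i\equiv n_{i+f}-p^i\gamma\pmod e.
\]
As $p(\nu+1)\equiv\nu+1$ and $\gamma\not\equiv\gamma'$, we get
\begin{equation}\label{eq:ab}
\alpha_i+\beta_i\equiv\nu,\qquad
\alpha_i+\alpha_{i+f}\not\equiv\nu\pmod e.
\end{equation}
The sequences $r_i,h_i,\alpha_i,\beta_i$ have period $2f$, and we index them
by $\Z/2f\Z$.

\subsection{The \'etale $\varphi$-module}

Let $F_\infty$ be obtained from $F$ by adjoining a compatible system of
$p$-power roots of $-p$. Let $\Omega$ be a separable closure of $k_F((u))$,
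and put $v=u^e$. The field of norms \cite{Wi} identifies $G_{F_\infty}$ with
$\Gal(\Omega/k_F((v)))$ and $G_{LF_\infty}$ with $\Gal(\Omega/k_F((u)))$,
compatibly with inertia and fundamental characters. Fontaine's module
\cite{Fo}, normalized as in \cite[\S1.2]{CDM2}, is
\[
M=\big(\rhobar(-1)\otimes_{\Fp}\Omega\big)^{G_{LF_\infty}}.
\]
It carries commuting $k$-linear actions of $\varphi$ and $\Gamma$. It is the
sum of $f$ planes $M^{(i)}$ over $k((u))$, indexed by $i$ modulo $f$, where
$k_F$ acts on $M^{(i)}$ through $\tau^{p^{-i}}$. The map
$\varphi\colon M^{(i)}\to M^{(i+1)}$ is semilinear for $u\mapsto u^p$. In
the $i$-th factor, $\Gamma$ acts on $u$ by $\omega_f^{p^{-i}}$, which
generates the character group of $\Gamma$.

The following description is standard. We recall its proof in order to fix
the normalizations.

\begin{lem}\label{lem:M}
There are vectors $w_i$ and constants $c_i\in k^\times$, for
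$i\in\Z/2f\Z$, such that $(w_i,w_{i+f})$ is a basis of $M^{(i)}$ and
\[
\varphi(w_i)=c_i\,u^{h_i}\,w_{i+1}.
\]
The group $\Gamma$ acts by $\bar\eta$ on $a_i=u^{\alpha_i}w_i$ and by
$\bar\eta'$ on $b_i=u^{\beta_i}w_{i+f}$.
\end{lem}

\begin{proof}
Put $\chi=\omega_{2f}^h\,\mu\,\omega^{-1}$ and $H=G_{F'LF_\infty}$.
Shapiro's lemma gives $M=(k(\chi)\otimes_{\Fp}\Omega)^H$. Split
$k(\chi)\otimes_{\Fp}\Omega$ into $2f$ summands, with $k_{F'}\subset\Omega$
acting on the $i$-th through $\tau^{p^{-i-f}}$. Frobenius sends each summand
to the next. Choose $z\in\Omega$ with $z^{q+1}=u$. In the $i$-th summand,
inertia acts on $1\otimes z^{r_i}$ by
\[
\chi\,\omega_{2f}^{\,p^{-i-f}r_i}
=\omega_f^{\,h-p^{-i}n_i}\,\omega^{-1}
=\bar\eta\,\bar\eta'\,\omega_f^{-p^{-i}n_i}.
\]
This character is trivial on the inertia subgroup of $H$. By Hilbert~90, the
$H$-invariants of the summand are spanned over $k((u))$ by a vector
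$w_i=\zeta_iz^{r_i}$, where $\zeta_i$ is a unit of
$k\otimes_{k_{F'}}\overline{\mathbb F}_p$. The formula for $\varphi$ now
follows from \eqref{eq:digits}, and the action of $\Gamma$ from the
definitions of $\alpha_i$ and $\beta_i$.
\end{proof}

\subsection{Breuil--Kisin lattices}

Let $S$ be any nonzero $k$-algebra. Let $R$ be either $S\otimes_kk[[u]]$, as
in \cite{CDM2}, or $S[[u]]$; our arguments apply to both. A \emph{lattice}
in $M^{(i)}_S=R[1/u]\otimes_{k((u))}M^{(i)}$ is a finitely generated
projective $R$-submodule that spans it over $R[1/u]$.

\begin{defn}\label{def:BK}
A \emph{Breuil--Kisin lattice of type $(\vv,\ttt)$} over $S$ is a family of
lattices $\fM^{(i)}\subset M_S^{(i)}$ such that, for all $i$:
\begin{enumerate}[(i)]
\item $\fM^{(i)}$ is stable under $\Gamma$, and $\fM^{(i)}/u\fM^{(i)}$ is
the direct sum of two invertible $S$-modules on which $\Gamma$ acts by
$\bar\eta$ and $\bar\eta'$;
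\item $\varphi(\fM^{(i)})\subset\fM^{(i+1)}$;
\item the determinant ideal of $\varphi\colon\fM^{(i)}\to\fM^{(i+1)}$ is
$u^eR$.
\end{enumerate}
The \emph{Kisin variety} $\KV$ is the $k$-scheme whose $S$-points are these
families.
\end{defn}

This is the moduli problem of \cite[\S1.3]{CDM2}. Condition (i) is stated
there in terms of traces and determinants, which is equivalent because
$\Gamma$ is cyclic of order prime to $p$. Representability will come out of
the proof.

\section{The gene and the equations}\label{sec:genes}

\subsection{Genes}

Put $s_i=p\alpha_i+h_i$ and $s'_i=p\beta_i+h_{i+f}$. By the definitions,
\begin{equation}\label{eq:rem}
\text{$\alpha_{i+1}$ and $\beta_{i+1}$ are the remainders of $s_i$ and
$s'_i$ modulo $e$.}
\end{equation}

\begin{defn}\label{def:gene}
Set $X_i=\gO$ if $\alpha_i>\nu$. Otherwise set $X_i=\gA$, $\gAB$ or $\gB$
according as $s_i\leq\nu$, $\nu<s_i<e$ or $s_i\geq e$. The sequence $(X_i)$
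is the \emph{gene}. Its \emph{column} $i$ is the pair $(X_i,X_{i+f})$. A
column is \emph{free} if it contains no $\gO$.
\end{defn}

\begin{defn}\label{def:dom}
Take the first of the columns $i,i+1,\dots$ in which $\gA$ and $\gB$ occur a
different number of times. The more frequent of these two letters in that
column is the \emph{dominant} letter $D_i=D_{i+f}$. Put $\lambda_i=1$ if
$X_i=D_{i+1}$, and $\lambda_i=0$ otherwise. If no such column exists, put
$\lambda_i=0$ for all $i$.
\end{defn}

If column $i$ contains the letter $D_{i+1}$, then this letter either wins or
ties there. Therefore
\begin{equation}\label{eq:lambda}
\lambda_i=1\ \Longrightarrow\ D_i=D_{i+1}.
\end{equation}

\begin{rem}\label{rem:dictionary}
These are the notions of \cite[\S2.1]{CDM2}. Indeed
$\sum_{i=0}^{f-1}h_ip^{f-1-i}=n_f-qn_0\equiv h-1\pmod{q+1}$, so the $h_i$
are the digits used there. Let $\epsilon_i$ be $1$ if $h_i=p-1$ and $0$
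otherwise. Since $p\mid\nu$ and $e=(p-1)\nu+p-1$, we have
\[
s_i\leq\nu\iff\alpha_i<\tfrac1p\,\nu+\epsilon_{i+f},\qquad
s_i\geq e\iff\alpha_i>\tfrac{p-1}p\,\nu-\epsilon_i,
\]
which are the thresholds of \cite[D\'efinition 2.1.1]{CDM2}. By
\eqref{eq:lambda}, $\lambda_i=1$ exactly when the decoration of
\cite[D\'efinition 2.1.9]{CDM2} links $X_i$ to $X_{i+f+1}$.
\end{rem}

\begin{lem}\label{lem:gene}
The gene has the following properties.
\begin{enumerate}[(i)]
\item If $X_i=\gO$ then $\beta_i>\nu$. Otherwise $\alpha_i+\beta_i=\nu$.
\item $X_i=\gA$ if and only if $s_i\leq\nu$, and $X_i=\gB$ if and only if
$s'_i\leq\nu$.
\item An $\gAB$ is always followed by an $\gO$. An $\gA$ or a $\gB$ never
is.
\item At least one $\lambda_i$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:ab}, $\alpha_i+\beta_i$ is $\nu$ or $\nu+e$, and in the second
case both terms exceed $\nu$. This gives (i). If $X_i=\gO$, then $s_i$ and
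$s'_i$ exceed $\nu$. If not, $s_i+s'_i=\nu+e$ by \eqref{eq:nu}. This gives
(ii), and (iii) follows from \eqref{eq:rem}. If all the $\lambda_i$ were
$1$, the gene would be constant, equal to $\gA$ or to $\gB$, by
\eqref{eq:lambda}. In the first case $\alpha_{i+1}=p\alpha_i+h_i$ for all
$i$, and summing gives $(p-1)(f+\sum\alpha_i)=0$, which is absurd. The
second case is the same with $\beta_i$.
\end{proof}

Put $\delta_i=\nu-\alpha_i-\alpha_{i+f}$. By \eqref{eq:ab}, this integer is
never zero.

\begin{lem}\label{lem:sign}
Assume that no column is $(\gO,\gO)$, and that column $i$ is free. Then
$D_i$ is defined. It is $\gA$ if $\delta_i>0$ and $\gB$ if $\delta_i<0$.
\end{lem}

\begin{proof}
By \eqref{eq:nu}, $p\delta_i=\nu+e-(s_i+s_{i+f})$. This is positive if the
column contains $\gA$ but not $\gB$, and negative if it contains $\gB$ but
not $\gA$. The column is not $(\gAB,\gAB)$, by Lemma~\ref{lem:gene}(iii). In
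the remaining case it contains both $\gA$ and $\gB$. Then column $i+1$ is
free and $\alpha_{i+1}+\alpha_{i+f+1}=s_i+s_{i+f}-e$, so
$\delta_{i+1}=p\delta_i$ and we may replace $i$ by $i+1$. This cannot go on
forever, because the $\delta_i$ are nonzero and periodic.
\end{proof}

\subsection{Statement of the theorem}

Give $(\PP^1_k)^f$ the coordinates $[x_i:x_{i+f}]$, $0\leq i<f$, and read
the indices modulo $2f$.

\begin{thm}\label{thm:main}
The scheme $\KV$ is isomorphic to the closed subscheme of $(\PP^1_k)^f$
defined by
\begin{align}
x_i&=0&&\text{for all $i$ with $X_i=\gO$},\tag{E1}\label{E1}\\
\lambda_i\,x_i\,x_{i+f+1}&=\lambda_{i+f}\,x_{i+f}\,x_{i+1}
&&\text{for all $i$}.\tag{E2}\label{E2}
\end{align}
\end{thm}

By Remark~\ref{rem:dictionary}, \eqref{E1} is the family (A) of
\cite[Th\'eor\`eme 2.2.1]{CDM2}, and \eqref{E2} is (B1), (B2) or (B3)
according as $(\lambda_i,\lambda_{i+f})$ is $(1,1)$, $(1,0)$ or $(0,1)$.
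Equation \eqref{E2} depends only on $i$ modulo $f$. We call it the equation
of \emph{step} $i$.

\subsection{Two examples}

\begin{ex}
Take $p=5$, $f=2$ and $(h,\gamma,\gamma')=(2,-3,-1)$. Then $\nu=5$, $e=24$,
$(\alpha_i)=(1,5,2,14)$ and $(h_i)=(0,1,4,3)$. The gene is
$(\gA,\gB,\gAB,\gO)$ and all the $\lambda_i$ vanish. We find
$\PP^1\times\{[1:0]\}$, as in the last line of the table for $f=2$ in
\cite[\S2.3.1]{CDM2}.
\end{ex}

\begin{ex}\label{ex:double}
For any $p$ and $f$, take $(h,\gamma,\gamma')=(1,-\nu,0)$. For
$0\leq i\leq f$ we have $n_i=0$ and $n_{i+f}=p^i-1$. So $\alpha_i=n_i$ and
$s_i=n_{i+1}$ for $0\leq i<2f$, and the gene is $(\gA,\dots,\gA,\gB)$.

For $f=2$ the equations are $x_0x_3=x_2x_1$ and $x_1x_0=0$, which define a
double point. Its tangent vector can be checked by hand. Rescale the $w_i$
so that $c_0=c_1=c_2=1$. Over $S=k[T]/(T^2)$, let $\fM^{(0)}$ and
$\fM^{(1)}$ have the eigenbases
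\[
(y_0,y'_0)=(Tw_0+w_2,\ u^pw_0),\qquad
(y_1,y'_1)=(Tw_1+u^{p-1}w_3,\ uw_1).
\]
Then $\varphi(y_0)=y_1$, $\varphi(y'_0)=u^ey'_1$,
$\varphi(y_1)=Ty_0+c_3u^{e-p}y'_0$ and $\varphi(y'_1)=u^py_0-Ty'_0$. So this
is a Breuil--Kisin lattice of type $(\vv,\ttt)$ that does not come from $k$.
\end{ex}

\section{Computing the Kisin variety}\label{sec:proof}

This section proves Theorem~\ref{thm:main}. Let
$\fN^{(i)}=Rw_i\oplus Rw_{i+f}$. The \emph{volume} of a lattice
$\Lambda\subset M^{(i)}_S$ is the $R$-submodule $\vol(\Lambda)$ of $R[1/u]$
generated by the $\det(m,m')$ with $m,m'\in\Lambda$, the determinant being
taken in the basis $(w_i,w_{i+f})$. It is an invertible submodule,
isomorphic to $\bigwedge^2\Lambda$.

\subsection{The maximal lattice and the volume}\label{ssec:max}

\begin{prop}\label{prop:max}
Let $(\fM^{(i)})$ be a family of lattices stable under $\varphi$. Then
$\fM^{(i)}\subset\fN^{(i)}$ for all $i$. Moreover, condition \textup{(iii)}
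of Definition~\ref{def:BK} holds for all $i$ if and only if
$\vol(\fM^{(i)})=u^\nu R$ for all $i$.
\end{prop}

\begin{proof}
Give the monomial $u^nw_i$ the valuation $n+r_i/(q+1)$, and give a nonzero
vector the least valuation of a monomial occurring in it. By
\eqref{eq:digits}, $\varphi$ multiplies valuations by $p$. This holds even
if $S$ has nilpotents, because $\varphi$ is $S$-linear. Valuations are
bounded below on a finitely generated module. If the module is stable under
$\varphi$, they are therefore nonnegative. As $0<r_i<q+1$, this proves the
first assertion.

Put $J_i=u^{-\nu}\vol(\fM^{(i)})$. Since $h_i+h_{i+f}=p-1$, condition (iii)
reads $u^{p-1}R\,\varphi(u^\nu J_i)=u^{e+\nu}J_{i+1}$. By \eqref{eq:nu},
this is $R\,\varphi(J_i)=J_{i+1}$, which is true if every $J_i$ is $R$.
Conversely, it makes both $\bigoplus J_i$ and $\bigoplus J_i^{-1}$ stable
under $\varphi$. The argument above, with the $u$-adic valuation, gives
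$J_i\subset R$ and $J_i^{-1}\subset R$. So $J_i=R$.
\end{proof}

\subsection{The lattices at one embedding}

We now fix $i$, write $\fN=\fN^{(i)}$, and forget Frobenius. Call a lattice
$\Lambda\subset\fN$ \emph{admissible} if it satisfies condition (i) of
Definition~\ref{def:BK} and has volume $u^\nu R$.

We denote the isotypic components for $\bar\eta$ and $\bar\eta'$ by the
subscripts $\gA$ and $\gB$. By Lemma~\ref{lem:M}, for $Y\in\{\gA,\gB\}$ we
have $\fN_Y=R^\Gamma\otimes_SV_i^Y=V_i^Y\oplus v\fN_Y$, where
\[
V_i^{\gA}=Sa_i\oplus Sa_{i+f},\qquad V_i^{\gB}=Sb_i\oplus Sb_{i+f}.
\]
A \emph{line} in $V_i^Y$ is a direct summand of rank one. Using these bases,
we view it as a point $[x_i:x_{i+f}]$ of $\PP^1(S)$.

\begin{prop}\label{prop:column}
An admissible lattice $\Lambda$ is generated by $\Lambda_\gA$ and
$\Lambda_\gB$. There is none if column $i$ is $(\gO,\gO)$. If no column is
$(\gO,\gO)$, the following hold.
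\begin{enumerate}[(a)]
\item If column $i$ contains an $\gO$, there is exactly one admissible
lattice. It satisfies $\Lambda_\gA=\fN_\gA$ and $\Lambda_\gB=\fN_\gB$.
\item If column $i$ is free, write $\{\gA,\gB\}=\{Y,Y'\}$ with $Y=D_i$. The
admissible lattices correspond bijectively, and functorially in $S$, to the
lines $\ell\subset V_i^Y$, through
\[
\Lambda_Y=\ell\oplus v\fN_Y,\qquad \Lambda_{Y'}=\fN_{Y'}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa$ be the character by which $\Gamma$ acts on $u$. For a character
$\chi\neq\bar\eta,\bar\eta'$, condition (i) gives
$\Lambda_\chi=u\Lambda_{\chi\kappa^{-1}}$. Since $\kappa$ generates the
character group, iteration shows that $\Lambda_\gA$ and $\Lambda_\gB$
generate $\Lambda$. Hence $\Lambda$ lies in the lattice
\[
\fP=RV_i^\gA+RV_i^\gB,
\]
which contains $\fN_\gA$ and $\fN_\gB$. Cramer's identity
$\det(m,m')\,y=\det(y,m')\,m+\det(m,y)\,m'$, for $m,m'\in\Lambda$ and
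$y\in\fP$, shows that $\vol(\Lambda)\,\fP\subset\vol(\fP)\,\Lambda$. Thus
\begin{equation}\label{eq:trap}
\vol(\fP)=u^{\nu-d}R\ \Longrightarrow\ u^d\fP\subset\Lambda\subset\fP.
\end{equation}
It remains to read off $\fP$ from Lemma~\ref{lem:gene}(i).

If the column is $(\gO,\gO)$, then $\fP\subset u^{\nu+1}\fN$, which contains
no lattice of volume $u^\nu R$.

In case (a), say $X_i\neq\gO=X_{i+f}$. Then
$\alpha_i,\beta_i\leq\nu<\alpha_{i+f},\beta_{i+f}$, so
$\fP=Ra_i\oplus Rb_i$. This lattice is admissible because
$\alpha_i+\beta_i=\nu$, and \eqref{eq:trap} with $d=0$ gives $\Lambda=\fP$.

In case (b), we have $b_i=u^{\delta_i}a_{i+f}$ and
$b_{i+f}=u^{\delta_i}a_i$. Put $V=V_i^Y$ and $d=|\delta_i|$, so that
$0<d\leq\nu<e$. By Lemma~\ref{lem:sign}, $V_i^{Y'}=u^dV$. Hence
$\fP=R\otimes_SV$, and its volume is $u^{\nu-d}R$. By \eqref{eq:trap},
$\Lambda$ contains $u^d\fP$, which contains $\fN_{Y'}$ and $v\fN_Y$. So
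$\Lambda_Y$ and $\Lambda_{Y'}$ have the stated form, with
$\ell=\Lambda\cap V$. Since they generate $\Lambda$, we obtain
\[
\Lambda=\ell\oplus u\ell\oplus\dots\oplus u^{d-1}\ell\oplus u^d\fP,
\qquad
\Lambda/u\Lambda\simeq\ell\oplus u^d(V/\ell).
\]
Condition (i) now says that $\ell$ and $V/\ell$ are invertible, that is,
that $\ell$ is a line. Conversely, let $\ell$ be a line and $\ell'$ a
complement. Then
$R\ell+u^d\fP=(R\otimes_S\ell)\oplus u^d(R\otimes_S\ell')$ is admissible and
meets $V$ in $\ell$. Its formation commutes with base change.
\end{proof}

\subsection{Stability under Frobenius}\label{ssec:frob}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:max}, the $S$-points of $\KV$ are the
$\varphi$-stable families of admissible lattices. If some column is
$(\gO,\gO)$, both schemes in the theorem are empty. Assume that there is no
such column. Proposition~\ref{prop:column} then identifies the families
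$(\fM^{(i)})$ of admissible lattices with the solutions of \eqref{E1} in
$\PP^1(S)^f$, functorially in $S$. Indeed, a free column contributes a line
$\ell_i=[x_i:x_{i+f}]$, and any other column contributes one lattice and one
solution. We must show that $\varphi(\fM^{(i)})\subset\fM^{(i+1)}$ is
equivalent to the equation of step $i$.

By Lemma~\ref{lem:gene}(iv), there is $i_0$ with $\lambda_{i_0}=0$. We may
assume that the $w_i$ have been rescaled so that $c_i=1$ for $i\neq i_0$.
Since $\fM^{(i)}$ is generated by its two isotypic components, the inclusion
to be tested amounts to
\begin{equation}\label{eq:test}
\varphi\big(\fM^{(i)}_Y\big)\subset\fM^{(i+1)}_Y
\qquad\text{for }Y=\gA,\gB.
\end{equation}
This is automatic whenever $\fM^{(i+1)}_Y=\fN^{(i+1)}_Y$.

\emph{Suppose that column $i+1$ contains an $\gO$}, say $X_{i+1}=\gO$. Then
\eqref{eq:test} is automatic. So is the equation of step $i$, because
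$x_{i+1}=0$ by \eqref{E1} and $\lambda_i=0$ by Lemma~\ref{lem:gene}(iii).

\emph{Suppose that column $i+1$ is free.} Only $Y=D_{i+1}$ matters in
\eqref{eq:test}, and we can test modulo $v$. Let
$\bar\varphi\colon V_i^Y\to V_{i+1}^Y$ be the map induced by $\varphi$, and
let $W$ be the image of $\fM^{(i)}_Y$ in $V_i^Y$. The condition is
$\bar\varphi(W)\subset\ell_{i+1}$. For $j\in\{i,i+f\}$ we have
\[
\varphi(a_j)=c_j\,u^{s_j-\alpha_{j+1}}\,a_{j+1},\qquad
\varphi(b_j)=c_{j+f}\,u^{s'_j-\beta_{j+1}}\,b_{j+1}.
\]
By \eqref{eq:rem}, both exponents are nonnegative multiples of $e$. As
$\alpha_{j+1},\beta_{j+1}\leq\nu$, Lemma~\ref{lem:gene}(ii) shows that the
first is zero exactly when $X_j=\gA$, and the second exactly when $X_j=\gB$.
Therefore
\[
\bar\varphi=\operatorname{diag}(c\lambda_i,\ c'\lambda_{i+f}),
\qquad\text{where }\{c,c'\}=\{c_i,c_{i+f}\}.
\]

We claim that $\bar\varphi(W)$ is the image of the line $[x_i:x_{i+f}]$.
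This is clear if $\bar\varphi=0$. Otherwise $D_i=Y$ by \eqref{eq:lambda}. If
column $i$ is free, $W$ is that line. If it is not, $W=V_i^Y$; but then
$\bar\varphi$ kills the basis vector indexed by the $\gO$, and the line is
spanned by the other one. This proves the claim.

The condition $\bar\varphi(W)\subset\ell_{i+1}$ is thus the vanishing of a
determinant:
\[
c\lambda_i\,x_i\,x_{i+f+1}=c'\lambda_{i+f}\,x_{i+f}\,x_{i+1}.
\]
If $i\not\equiv i_0\pmod f$, then $c=c'=1$. If $i\equiv i_0\pmod f$, one
side is zero and the units can be dropped. In both cases we obtain
\eqref{E2}.
\end{proof}

\begin{rem}
Scalar types are excluded in \cite{CDM2}, but the same argument disposes of
them. If $\eta=\eta'$, then $\fP=Ra_i\oplus Ra_{i+f}$ has volume $u^\nu R$
or $u^{\nu+e}R$. So $\fP$ is the only possible admissible lattice, and the
Kisin variety is empty or $\Spec k$.
\end{rem}

\section{Geometric consequences}\label{sec:geom}

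\subsection{Reducedness}

Call the gene \emph{exceptional} if it consists of $2f-1$ letters $Y$ and
one letter $Y'$, where $\{Y,Y'\}=\{\gA,\gB\}$.

\begin{prop}\label{prop:reduced}
If the gene is exceptional, then $\KV\simeq\Spec k[T]/(T^2)$. Otherwise
$\KV$ is reduced.
\end{prop}

\begin{proof}
Call step $i$ a \emph{cross} if $\lambda_i=\lambda_{i+f}=1$. Let $m$ be the
number of steps that are not crosses; by Lemma~\ref{lem:gene}(iv), $m\geq1$.
The equation of a cross identifies two consecutive factors, so the crosses
together cut out a copy of $(\PP^1)^m$. On it, the remaining equations are
monomials $x_i$ or $x_ix_{i+f+1}$. If $m\geq2$, the two variables of such a
product belong to different factors. On each standard affine chart the ideal
is then generated by squarefree monomials, so it is radical.

Suppose that $m=1$, and that step $i$ is not a cross. By \eqref{eq:lambda},
a single letter $Y$ is dominant everywhere, and all the columns other than
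column $i$ are $(Y,Y)$. As $f\geq2$, Lemma~\ref{lem:gene}(iii) shows that
column $i$ contains neither $\gO$ nor $\gAB$. It is not $(Y,Y)$, since step
$i$ is not a cross, and it is not $(Y',Y')$, since $D_i=Y$. So the gene is
exceptional.

Finally, take an exceptional gene, with $X_{i+f}=Y'$. Every step other than
step $i$ is a cross. These crosses identify the coordinates
$x_{i+f+1},x_{i+f+2},\dots,x_{i+2f}=x_i$. The last equation
$x_ix_{i+f+1}=0$ becomes $x_i^2=0$ on $\PP^1$.
\end{proof}

\subsection{Connectedness}

\begin{cor}\label{cor:connected}
The scheme $\KV$ is empty if some column is $(\gO,\gO)$. Otherwise it is
nonempty and geometrically connected.
\end{cor}

\begin{proof}
The first assertion is clear. For the second, we work over $\bar k$. Given
the point in one factor, the equation of the next step is linear in the
following factor, so its solutions form a point or all of $\PP^1$. If the
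following column contains an $\gO$, the equation is a consequence of
\eqref{E1}, as we saw in \S\ref{ssec:frob}, and exactly one point remains.
Thus, if we omit the equation of step $i$ and add the factors in the order
$i+1,\dots,i+f$, we get a tower of proper surjections with connected fibres.
Its total space is nonempty and connected.

If the gene contains an $\gO$, choose $i$ with $X_{i+1}=\gO$. The omitted
equation is then redundant, and we are done. Otherwise choose $i$ with
$\lambda_{i+f}=0$. The omitted equation is either trivial or
$x_ix_{i+f+1}=0$. In the latter case the variety is the union of the loci
$x_{i+f+1}=0$ and $x_i=0$. The first is connected, by the same tower started
from a point. The second is connected too, by the tower taken in the reverse
order. Both contain the point $x_{i+f+1}=\dots=x_{i+2f}=0$.
\end{proof}

\end{document}
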